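\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\gota}{\mathfrak{a}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\divv}{div}

\begin{document}

\begin{center}
{\Large\bf Analyticity of the Dirichlet-to-Neumann semigroup\\[2mm]
on continuous functions without kernel bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
Ter Elst and Ouhabaz deduced from Poisson kernel bounds that the
Dirichlet-to-Neumann semigroup of $-\sum \partial_l(c_{kl}\,\partial_k)+V$
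is a holomorphic $C_0$-semigroup with angle $\frac{\pi}{2}$ on
$C(\partial\Omega)$, if $\Omega$ is of class $C^{1+\kappa}$ and the real
symmetric coefficients are H\"older continuous.
We give a short proof in which the resolvent is estimated directly, by
means of an energy inequality and the De Giorgi--Nash theorem.
The proof needs only a Lipschitz boundary and bounded measurable coefficients.
\end{abstract}

\section{Introduction} \label{S1}

The Dirichlet-to-Neumann operator sends the boundary values of a solution of an
elliptic equation to its conormal derivative.
Form methods provide a holomorphic semigroup for it on $L_2$ of the boundary,
but they do not by themselves give estimates in the supremum norm.
Holomorphy on the continuous functions was established by ter Elst and
Ouhabaz~\cite{EO2}, on the basis of a detailed analysis of the heat kernel.
The purpose of this note is to obtain their theorem from one local estimate
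for the Robin problem.

We begin with the setting.
Throughout, $\Omega\subset\Ri^d$ is open and bounded, and its boundary $\Gamma$
is Lipschitz.
We take $d\ge2$, since $\Gamma$ is finite if $d=1$.
The coefficients $c_{kl}=c_{lk}$ and the potential $V$ belong to
$L_\infty(\Omega,\Ri)$, and $(c_{kl}(x))\ge\mu I$ on $\Omega$ for some $\mu>0$.
For $u,v\in W^{1,2}(\Omega)$ put
\[
\gota(u,v)=\sum_{k,l=1}^d\int_\Omega c_{kl}\,(\partial_ku)\,\overline{\partial_lv}
\quad\mbox{and}\quad
\gota_V(u,v)=\gota(u,v)+\int_\Omega V\,u\,\overline v .
\]
The restriction of $\gota$ to $W^{1,2}_0(\Omega)$ defines an operator $A_D$
in $L_2(\Omega)$.
Our standing hypothesis is that $0\notin\sigma(A_D+V)$.

The {\bf Dirichlet-to-Neumann operator} $\cn_V$ in $L_2(\Gamma)$ is given as follows:
$\varphi\in D(\cn_V)$ and $\cn_V\varphi=\psi$ precisely when some
$u\in W^{1,2}(\Omega)$ with trace $\varphi$ satisfies
\[
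\gota_V(u,v)=\int_\Gamma\psi\,\overline v
\qquad (v\in W^{1,2}(\Omega)).
\]
Here and below the trace is omitted from the notation.
This operator is self-adjoint and bounded from below
(\cite{AEKS}, Theorems~4.5 and~4.15).
We write $S^V_t=e^{-t\cn_V}$ and
$\Sigma(\theta)=\{z\in\Ci\setminus\{0\}:|\arg z|<\theta\}$.
A $C_0$-semigroup is {\bf holomorphic with angle} $\theta$ if it has a holomorphic
extension to $\Sigma(\theta)$ which is bounded near $0$ in every smaller sector.

We shall prove the following.

\begin{thm} \label{t101}
Under the above assumptions $S^V_t\,C(\Gamma)\subset C(\Gamma)$ for all $t>0$,
and the restricted operators form a $C_0$-semigroup on $C(\Gamma)$ which is
holomorphic with angle $\frac{\pi}{2}$.
\end{thm}

This contains \cite{EO2}, Theorem~1.1, where in addition $\Gamma$ is of class
$C^{1+\kappa}$ and the $c_{kl}$ are H\"older continuous.
The proof there starts from the Poisson bounds of \cite{EO1}, which rest on
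derivative bounds for the Green function, a commutator estimate of Shen and
Calder\'on--Zygmund theory.
These bounds are then carried to complex time by an induction on the angle.
A later proof of the Poisson bounds \cite{EO3} allows non-symmetric operators
and also goes through Green functions and commutators.
None of these results is used here.
On the other hand, we do not recover the kernel bounds and the functional
calculus which are also obtained in~\cite{EO2}.

For smooth data, holomorphy on $C(\Gamma)$ goes back to Escher \cite{Esc}.
The angle $\frac{\pi}{2}$ is due to Engel \cite{Eng} for the Laplacian, and
Binz \cite{Bin} obtained it on smooth manifolds with boundary.

For a Lipschitz boundary, Arendt and ter Elst \cite{AE} proved that $C(\Gamma)$
is invariant.
They obtained strong continuity if the $c_{kl}$ are Lipschitz continuous and
$V$ is positive or slightly negative.
Bechtel and Ouhabaz \cite{BO} proved off-diagonal bounds on Lipschitz domains
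for H\"older continuous coefficients.
We know of no earlier proof of holomorphy on $C(\Gamma)$ for Lipschitz
boundaries or for measurable coefficients.

The resolvent equation for $\cn_V$ is a Robin problem with a large complex
parameter~$\lambda$.
This problem resembles the Dirichlet problem on scales larger than $1/|\lambda|$
and the Neumann problem on smaller scales.
For positive parameters this dichotomy is known; see the work of David, Decio,
Engelstein, Filoche, Mayboroda and Michetti \cite{DDEMM, DDEFMM}.
Iterating a comparison estimate down to a critical scale, and changing the
argument below it, is the scheme of Avellaneda and Lin \cite{AL}.
Localising at a scale fixed by $\lambda$ and absorbing a small multiple of the
supremum norm is the Masuda--Stewart method \cite{Ste}.
The reflection at the boundary is classical, and we use it as Nittka \cite{Nit} does.
The step that joins these ideas is Lemma~\ref{l202}.
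It compares the Robin and Dirichlet problems using only energy estimates, and
therefore applies to complex $\lambda$ in any sector which avoids the negative axis.

Section~\ref{S2} contains the local estimate.
In Section~\ref{S3} it is turned into a single inequality for the resolvent,
which gives both the sectorial bound and the density of the domain.
The elliptic estimates that we quote are the De Giorgi--Nash theorem, two of its
standard global versions and the weak maximum principle.
None of them involves~$\lambda$.

\section{Local estimates on a half-ball} \label{S2}

Fix $\theta\in(\frac{\pi}{2},\pi)$ and $\delta\in(0,1)$.
In this section all constants depend only on $d$, $\theta$ and $\delta$, unless
stated otherwise, and $c$ may change from line to line.
Write $x=(x',x_d)$, let $B_r$ be the open ball with centre $0$ and radius $r$, and set
\[
B_r^+=\{x\in B_r:x_d>0\},\qquad P_r=\{x\in B_r:x_d=0\}.
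\]
Let $A$ be a measurable function on $B_r^+$ with values in the real symmetric
matrices and $\delta I\le A\le\delta^{-1}I$.
Let $\beta\colon P_r\to[\delta,\delta^{-1}]$ be measurable,
$F\in L_\infty(B_r^+,\Ci^d)$ and $\lambda\in\Ci$.
We call $u\in W^{1,2}(B_r^+)$ a {\bf solution} on $B_r^+$ if
\begin{equation} \label{e1}
\int_{B_r^+}A\nabla u\cdot\overline{\nabla v}
+\lambda\int_{P_r}\beta\,u\,\overline v
=\int_{B_r^+}F\cdot\overline{\nabla v}
\end{equation}
for all $v\in W^{1,2}(B_r^+)$ which vanish near $\partial B_r$.
Its size at scale $\rho\le r$ is measured by
\[
M(\rho)=\Big(\frac{1}{|B_\rho^+|}\int_{B_\rho^+}|u|^2\Big)^{1/2}
+\rho\,\|F\|_{L_\infty(B_\rho^+)} .
\]
If $s>0$, then $u(s\,\cdot)$ is a solution on $B^+_{r/s}$ for the data
$A(s\,\cdot)$, $\beta(s\,\cdot)$, $sF(s\,\cdot)$ and $s\lambda$.
This scaling preserves $r|\lambda|$ and replaces $M(\rho)$ by $M(s\rho)$.

We use the {\bf De Giorgi--Nash theorem} in the following form
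(\cite{GT}, Theorem~8.24, applied to the real and imaginary parts).
There are $\alpha\in(0,1)$ and $c>0$ such that, if $A$ and $F$ are as above but
defined on $B_1$, then every weak solution $u\in W^{1,2}(B_1)$ of
$\divv(A\nabla u)=\divv F$ satisfies
\[
\|u\|_{C^\alpha(B_{1/2})}\le c\,\big(\|u\|_{L_2(B_1)}+\|F\|_{L_\infty(B_1)}\big).
\]
By reflection it covers the Neumann and the Dirichlet problem.

\begin{lemma} \label{l201}
Let $u\in W^{1,2}(B_r^+)$ and suppose that either
\begin{itemize}
\item[\rm (a)] $u$ is a solution with $\lambda=0$, or
\item[\rm (b)] $u=0$ on $P_r$ and \eqref{e1} holds for all $v\in W^{1,2}_0(B_r^+)$.
\end{itemize}
Then $u$ is continuous on $\overline{B^+_{r/2}}$ and
$|u(x)-u(0)|\le c\,(|x|/r)^\alpha M(r)$ for all $x\in B_{r/2}^+$.
In case {\rm (b)} one has $u(0)=0$.
\end{lemma}
\begin{proof}
We may take $r=1$.
Let $Jx=(x',-x_d)$.
For $x_d<0$ set $A(x)=JA(Jx)J$, $u(x)=\pm u(Jx)$ and $F(x)=\pm JF(Jx)$, with the
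plus sign in case (a) and the minus sign in case~(b).
Then $u\in W^{1,2}(B_1)$.
Choosing $v=\phi\pm\phi\circ J$ in \eqref{e1}, with $\phi\in C_c^\infty(B_1)$,
shows that $\divv(A\nabla u)=\divv F$ weakly on~$B_1$.
Now apply the De Giorgi--Nash theorem.
\end{proof}

The next lemma is the main step.
If $r|\lambda|$ is large, then $u$ is close in $L_2$ to a solution of the
Dirichlet problem, and so it inherits some decay.

\begin{lemma} \label{l202}
There are $\tau\in(0,\frac14)$ and $K\ge2$ such that $M(\tau r)\le\frac12M(r)$
for every solution on $B_r^+$ with $\lambda\in\Sigma(\theta)$ and $r|\lambda|\ge K$.
\end{lemma}
\begin{proof}
We may assume that $r=1$ and $|\lambda|\ge2$.
Write $M=M(1)$, $h=1/|\lambda|$ and $L=\log|\lambda|$.

\medskip\noindent{\bf Step 1. Energy estimate.}
Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.
The numbers
\[
a=\int_{B_1^+}\eta^2A\nabla u\cdot\overline{\nabla u}
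\quad\mbox{and}\quad
b=\int_{P_1}\beta\,\eta^2\,|u|^2
\]
are non-negative, so multiplying by $e^{-\frac{i}{2}\arg\lambda}$ and taking
real parts gives
$|a+\lambda b|\ge(a+|\lambda|\,b)\cos\frac{\theta}{2}$.
On the other hand, \eqref{e1} with $v=\eta^2u$ gives
\[
|a+\lambda b|
=\Big|\int_{B_1^+}\eta^2F\cdot\overline{\nabla u}
 +2\int_{B_1^+}\eta\,\overline u\,(F-A\nabla u)\cdot\nabla\eta\Big|
\le c\,M\,(\sqrt a+M).
\]
Hence $a+|\lambda|\,b\le c\,M^2$, and therefore
\begin{equation} \label{e2}
\int_{B_1^+}|\nabla(\eta u)|^2+\frac1h\int_{P_1}|\eta u|^2\le c\,M^2 .
\end{equation}

\noindent{\bf Step 2. A logarithmic cut-off.}
On $U=B^+_{1/2}$ define
\[
\chi(x)=1+\frac{\log(x_d+h)}{L}.
\]
Then $\chi=0$ on $P_{1/2}$.
Since $h<x_d+h<1$ on $U$, we have $0\le\chi\le1$ and
\[
1-\chi\le\frac{1}{L\,(x_d+h)}=|\nabla\chi| .
\]
Every $g\in W^{1,2}(0,\infty)$ satisfies the Hardy inequality
\[
\int_0^\infty\frac{|g(t)|^2}{(t+h)^2}\,dt
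\le4\int_0^\infty|g'|^2+\frac2h\,|g(0)|^2 .
\]
Indeed, if $H$ is the left hand side, then integration by parts gives
$H=\frac1h|g(0)|^2+2\RRe\int_0^\infty\frac{g'\overline g}{t+h}
\le\frac1h|g(0)|^2+\frac12H+2\int_0^\infty|g'|^2$.
We apply it in the variable $x_d$ to $\eta u$ and to any $v\in W^{1,2}_0(U)$,
both extended by zero.
In view of \eqref{e2} this yields
\begin{equation} \label{e3}
\|(1-\chi)u\|_{L_2(U)}\le\|u\,\nabla\chi\|_{L_2(U)}\le\frac{c\,M}{L}
\quad\mbox{and}\quad
\|v\,\nabla\chi\|_{L_2(U)}\le\frac2L\,\|\nabla v\|_{L_2(U)} .
\end{equation}

\noindent{\bf Step 3. Comparison.}
Let $v\in W^{1,2}_0(U)$.
Using $\chi v$ as a test function in \eqref{e1} we find
\[
\ell(v):=\int_U\big(A\nabla(\chi u)-\chi F\big)\cdot\overline{\nabla v}
=\int_Uu\,A\nabla\chi\cdot\overline{\nabla v}
+\int_U\overline v\,(F-A\nabla u)\cdot\nabla\chi .
\]
So $|\ell(v)|\le c\,M L^{-1}\|\nabla v\|_{L_2(U)}$ by \eqref{e2} and \eqref{e3}.
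The Lax--Milgram lemma and the Poincar\'e inequality provide
$u_1\in W^{1,2}_0(U)$ with $\|u_1\|_{L_2(U)}\le c\,M/L$ and
$\int_UA\nabla u_1\cdot\overline{\nabla v}=\ell(v)$ for all such~$v$.
Set $u_0=\chi u-u_1$.
Then
\[
\|u-u_0\|_{L_2(U)}\le c\,M/L
\]
by \eqref{e3}, and in particular $\|u_0\|_{L_2(U)}\le c\,M$.
Moreover, $u_0$ satisfies condition (b) of Lemma~\ref{l201} on $U$, with $\chi F$
in place of~$F$.
Thus $|u_0(x)|\le c\,|x|^\alpha M$ on $B^+_{1/4}$.
Consequently
\[
M(\tau)\le c\,\Big(\tau^\alpha+\frac{\tau^{-d/2}}{\log|\lambda|}\Big)M
\]
for all $\tau\in(0,\frac14)$.
Choose first $\tau$ small and then $K$ large.
\end{proof}

Iterating Lemma~\ref{l202} takes us down to the scale $K/|\lambda|$.
Below that scale the boundary term can be treated as bounded Neumann data.

\begin{prop} \label{p203}
For every $\varepsilon>0$ there is an $R\ge1$, depending only on $\varepsilon$,
$d$, $\theta$ and $\delta$, with the following property.
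If $\lambda\in\Sigma(\theta)$, $r=R/|\lambda|$ and $u\in C(\overline{B_r^+})$ is a
solution on $B_r^+$, then
\[
|u(0)|\le\varepsilon\,\big(\|u\|_\infty+r\,\|F\|_\infty\big).
\]
\end{prop}
\begin{proof}
Let $R=\tau^{-n}K$, with $n\in\Ni$ to be chosen.
By scaling we may assume that $|\lambda|=1$ and $r=R$.
Write $N=\|u\|_\infty+R\,\|F\|_\infty$.
Applying Lemma~\ref{l202} $n$ times gives $M(K)\le2^{-n}M(R)\le2^{-n}N$.

Next, if $v\in W^{1,2}(B_1^+)$ vanishes near $\partial B_1$, then
\[
\int_{P_1}\beta\,u\,\overline v
=-\int_{B_1^+}\beta(x',0)\,u(x',0)\,\overline{\partial_dv(x)}\,dx .
\]
So $u$ satisfies condition (a) of Lemma~\ref{l201} on $B_1^+$, with $F(x)$ replaced by
$F(x)+\lambda\,\beta(x',0)\,u(x',0)\,e_d$.
This field is bounded by $c\,N$.
Hence $|u(0)|\le|u(x)|+c\,|x|^\alpha N$ for all $x\in B^+_{1/2}$.
Averaging over $B_s^+$, where $s\in(0,\frac12)$, we obtain
\[
|u(0)|\le(K/s)^{d/2}M(K)+c\,s^\alpha N
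\le\big((K/s)^{d/2}\,2^{-n}+c\,s^\alpha\big)N .
\]
Choose first $s$ small and then $n$ large.
\end{proof}

\section{Holomorphic $C_0$-semigroup on $C(\Gamma)$} \label{S3}

We return to $\Omega$ and first check that the resolvent equation has continuous
solutions, so that Proposition~\ref{p203} can be applied.
For real $\lambda$ the continuity is also shown in \cite{AE}, Section~3.
We need three standard facts.
\begin{itemize}
\item[(I)]
For $g\in L_\infty(\Omega)$ and $\psi\in L_\infty(\Gamma)$ let $G(g,\psi)$ be the
unique $u\in W^{1,2}(\Omega)$ with
$\gota(u,v)+\int_\Omega u\,\overline v=\int_\Omega g\,\overline v+\int_\Gamma\psi\,\overline v$
for all $v\in W^{1,2}(\Omega)$.
Then $G$ is bounded from $L_\infty(\Omega)\times L_\infty(\Gamma)$ into
$C^\gamma(\overline\Omega)$ for some $\gamma>0$ (\cite{Nit}, Proposition~3.6).
\item[(II)]
If $u\in W^{1,2}(\Omega)$ and $\gota(u,v)=0$ for all $v\in W^{1,2}_0(\Omega)$, then
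$\|u\|_{L_\infty(\Omega)}\le\|u\|_{L_\infty(\Gamma)}$ (\cite{GT}, Theorem~8.1,
applied to $\RRe(e^{is}u)$ for $s\in\Ri$).
\item[(III)]
There is a $c>0$ such that
$\|u\|_{L_\infty(\Omega)}\le c\,(\|u\|_{L_2(\Omega)}+\|(A_D+V)u\|_{L_\infty(\Omega)})$
for all $u\in D(A_D)$ (\cite{GT}, Theorem~8.15).
\end{itemize}

\begin{lemma} \label{l301}
Let $\lambda\in\Ci$ with $-\lambda\notin\sigma(\cn_V)$, let $f\in C(\Gamma)$ and set
$\varphi_\lambda=\lambda\,(\lambda I+\cn_V)^{-1}f$.
Then there is a $u\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ with
$u|_\Gamma=\varphi_\lambda$ and
\begin{equation} \label{e4}
\gota_V(u,v)+\lambda\int_\Gamma u\,\overline v=\lambda\int_\Gamma f\,\overline v
\qquad(v\in W^{1,2}(\Omega)).
\end{equation}
Moreover, $\|u\|_{C(\overline\Omega)}\le c_0\,\|\varphi_\lambda\|_{C(\Gamma)}$,
where $c_0>0$ is independent of $\lambda$ and $f$.
\end{lemma}
\begin{proof}
By (I) the operator $Qu=G\big((1-V)u,-\lambda\,u|_\Gamma\big)$ is compact on
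$C(\overline\Omega)$.
Any $u\in C(\overline\Omega)$ with $u-Qu=G(0,\lambda f)$ belongs to
$W^{1,2}(\Omega)$ and satisfies \eqref{e4}.
Then $u|_\Gamma=\varphi_\lambda$ by the definition of~$\cn_V$.
If $f=0$, this forces $u|_\Gamma=0$, whence $u\in\ker(A_D+V)=\{0\}$.
So $I-Q$ is injective, and the Fredholm alternative gives the required $u$ for every~$f$.

Write $u=u_0+u_1$ with $u_1\in W^{1,2}_0(\Omega)$ and $\gota(u_0,v)=0$ for all
$v\in W^{1,2}_0(\Omega)$.
Then $\|u_0\|_{L_\infty(\Omega)}\le\|\varphi_\lambda\|_{C(\Gamma)}$ by (II), and
$(A_D+V)u_1=-Vu_0$.
Since $A_D+V$ is invertible on $L_2(\Omega)$, it follows from (III) that
$\|u_1\|_{L_\infty(\Omega)}\le c\,\|u_0\|_{L_\infty(\Omega)}$.
\end{proof}

\begin{prop} \label{p302}
Let $\theta\in(\frac{\pi}{2},\pi)$.
There are $c_1,\lambda_0>0$ such that $-\lambda\notin\sigma(\cn_V)$ and
\[
\|\lambda\,(\lambda I+\cn_V)^{-1}f\|_{C(\Gamma)}\le c_1\,\|f\|_{C(\Gamma)}
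\]
for all $f\in C(\Gamma)$ and $\lambda\in\Sigma(\theta)$ with $|\lambda|\ge\lambda_0$.
Moreover, $\lim_{\lambda\to+\infty}\lambda\,(\lambda I+\cn_V)^{-1}f=f$ in $C(\Gamma)$.
\end{prop}
\begin{proof}
Since $\Gamma$ is compact and Lipschitz, there are $r_0,\Lambda>0$ such that the
following holds for every $w\in\Gamma$.
In suitable orthonormal coordinates centred at $w$ there is a function
$\zeta\colon\Ri^{d-1}\to\Ri$ with $\zeta(0)=0$ and Lipschitz constant at most
$\Lambda$, such that $\Phi(x)=(x',x_d+\zeta(x'))$ maps $B^+_{r_0}$ onto
$\Omega\cap\Phi(B_{r_0})$ and $P_{r_0}$ onto $\Gamma\cap\Phi(B_{r_0})$.
The Jacobian matrix $D\Phi$ has determinant $1$, and
\[
A=(D\Phi)^{-1}\,(c_{kl}\circ\Phi)\,(D\Phi)^{-T}
\quad\mbox{and}\quad
\beta=(1+|\nabla\zeta|^2)^{1/2}
\]
satisfy the assumptions of Section~\ref{S2} with a $\delta$ independent of~$w$.

Let $\varepsilon>0$ and let $R$ be as in Proposition~\ref{p203}.
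Let $\lambda\in\Sigma(\theta)$ and $r=R/|\lambda|$.
We take $|\lambda|$ so large, depending on $\varepsilon$, that $r\le r_0$,
$r^2\,\|V\|_\infty\le1$ and $-\lambda\notin\sigma(\cn_V)$.
The last condition can be met because $\cn_V$ is self-adjoint and bounded from below.
Let $f\in C(\Gamma)$, with modulus of continuity
$\omega(s)=\sup_{|w_1-w_2|\le s}|f(w_1)-f(w_2)|$, and let $u$ and
$\varphi_\lambda$ be as in Lemma~\ref{l301}.

Fix $w\in\Gamma$.
As $\gota$ vanishes on constants, \eqref{e4} can be written as
\[
\gota(u-f(w),v)+\lambda\int_\Gamma(u-f(w))\,\overline v
=\lambda\int_\Gamma(f-f(w))\,\overline v-\int_\Omega V\,u\,\overline v .
\]
Change variables with $\Phi$ and integrate by parts in $x_d$ on the right hand side.
It follows that $u\circ\Phi-f(w)$ is a solution of \eqref{e1} on $B_r^+$ with
\[
F(x)=\Big(\lambda\,\beta(x',0)\,\big(f(w)-f(\Phi(x',0))\big)
+\int_0^{x_d}(Vu)(\Phi(x',t))\,dt\Big)\,e_d .
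\]
Here $r\,\|F\|_\infty\le\delta^{-1}R\,\omega((1+\Lambda)r)+\|u\|_{C(\overline\Omega)}$.
Proposition~\ref{p203} now bounds $|u(w)-f(w)|$.
Taking the supremum over $w$ and using the estimate in Lemma~\ref{l301}, we arrive at
\begin{equation} \label{e5}
\|\varphi_\lambda-f\|_{C(\Gamma)}
\le\varepsilon\,\Big(2c_0\,\|\varphi_\lambda\|_{C(\Gamma)}+\|f\|_{C(\Gamma)}
+\frac{R}{\delta}\;\omega\Big(\frac{(1+\Lambda)R}{|\lambda|}\Big)\Big).
\end{equation}

Choose $\varepsilon=\frac{1}{4c_0}$.
The term with $\varphi_\lambda$ on the right is finite and can be absorbed,
and $\omega\le2\,\|f\|_{C(\Gamma)}$.
This proves the first assertion.
With that bound in hand, \eqref{e5} gives
\[
\limsup_{\lambda\to+\infty}\|\varphi_\lambda-f\|_{C(\Gamma)}
\le\varepsilon\,(2c_0c_1+1)\,\|f\|_{C(\Gamma)}
\]
for every $\varepsilon>0$, which proves the second.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t101}}]
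Let $\cn_c$ be the part of $\cn_V$ in $C(\Gamma)$.
By Lemma~\ref{l301}, the inverse of $\lambda I+\cn_c$ exists and is the restriction of
$(\lambda I+\cn_V)^{-1}$ whenever $\lambda\neq0$ and $-\lambda\notin\sigma(\cn_V)$.
The limit in Proposition~\ref{p302} shows that $\cn_c$ is densely defined.

Let $\theta\in(\frac{\pi}{2},\pi)$, let $c_1,\lambda_0$ be as in that proposition
and set $b=\lambda_0/\sin\theta$.
If $\lambda\in\Sigma(\theta)$, then $\lambda+b\in\Sigma(\theta)$ and
$|\lambda+b|\ge\max(|\lambda|,b)\,\sin\theta\ge\lambda_0$.
Therefore
\[
\|(\lambda I+bI+\cn_c)^{-1}\|_{C(\Gamma)\to C(\Gamma)}
\le\frac{c_1}{|\lambda|\,\sin\theta}
\qquad(\lambda\in\Sigma(\theta)).
\]
For a densely defined operator such a bound implies that $-(bI+\cn_c)$ generates a
$C_0$-semigroup which is holomorphic with angle $\theta-\frac{\pi}{2}$
(\cite{EN}, Section~II.4.a).
Hence so does $-\cn_c$.
Its semigroup $T$ does not depend on $\theta$, so it is holomorphic with
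angle~$\frac{\pi}{2}$.

Finally, let $f\in C(\Gamma)$ and $t>0$.
By Euler's formula $(I+\frac tn\cn_V)^{-n}f$ converges to $T_tf$ in $C(\Gamma)$
and to $S^V_tf$ in $L_2(\Gamma)$ as $n\to\infty$.
Thus $S^V_tf=T_tf\in C(\Gamma)$.
\end{proof}

The statement on $L_p(\Gamma)$ in \cite{EO2} follows in the same generality.

\begin{cor} \label{c303}
Let $p\in[1,\infty)$.
Then $S^V$ is consistent with a $C_0$-semigroup on $L_p(\Gamma)$ which is
holomorphic with angle $\frac{\pi}{2}$.
\end{cor}
\begin{proof}
By analytic continuation $T_z$ is the restriction of $S^V_z$ for all
$z\in\Sigma(\frac{\pi}{2})$.
Since $(S^V_z)^*=S^V_{\overline z}$, testing against continuous functions gives
$\|S^V_z\|_{1\to1}\le\|T_{\overline z}\|$.
By duality and interpolation $\|S^V_z\|_{p\to p}\le\max(\|T_z\|,\|T_{\overline z}\|)$.
With this bound, holomorphy and strong continuity pass from the dense subspace
$C(\Gamma)$ to $L_p(\Gamma)$.
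\end{proof}

\end{document}
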